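\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}\def\N{\mathbb N}
\def\ov{\overline}\def\tN{\widetilde N}\def\cH{\mathcal H}\def\cW{\mathcal W}
\def\sq{{\rm Sq}}\def\St{{\rm St}}\def\reg{{\rm reg}}\def\res{{\rm res}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title[Optimal perversity of cohomology operations]{Optimal perversity of cohomology operations and two conjectures of D.~Chataur and D.~Tanr\'e}
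\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $\ell$ and every mod $\ell$ cohomology operation, we find the smallest perversity in which the operation can be defined on intersection cohomology. The bound is attained on pseudomanifolds. In particular, the Goresky--Pardon range for Steenrod squares is optimal.

For nondecreasing perversities, these lifts are unique and there are no other natural operations. This gives the cohomology of perverse Eilenberg--MacLane spaces conjectured by Chataur and Tanr\'e. Their conjecture that all operations on intersection cohomology come from classical ones holds over a commutative ring $R$ if, and only if, $\ell\in\ell^2R$ for every prime $\ell$. Thus it is true over all fields and false over $\Z$.
\end{abstract}

\maketitle

A cohomology operation applied to an intersection cohomology class usually raises its perversity. The Steenrod squares constructed by M.~Goresky \cite{G} double it. M.~Goresky and W.~Pardon \cite[Conjecture 7.5]{GP} predicted a better bound, which D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e proved with blown-up cochains \cite[Section 3]{CST}: for any loose perversity $\ov p$, there are natural squares
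\[
\sq^i\colon \cH^n_{\ov p}(X;\F_2)\to \cH^{n+i}_{\min(2\ov p,\,\ov p+i)}(X;\F_2),
\]
satisfying the Cartan and Adem relations. Later, Chataur and J.~Cirici \cite{CC} endowed Deligne's sheaf with a perverse $E_\infty$-structure, for any coefficients.

To study all operations at once, Chataur and Tanr\'e \cite{CT} represented $\cH^n_{\ov p}(-;R)$, on simplicial sets over the poset $[d]=\{0<\dots<d\}$, by a perverse Eilenberg--MacLane space $K(R,n,\ov p)$. Its intersection cohomology is the set of natural operations. They made two conjectures for Goresky--MacPherson (GM) perversities. Conjecture~A asserts that the map
\[
\res\colon \cH^m_{\ov q}(K(R,n,\ov p);R)\to H^m(K(R,n);R)
\]
is injective. Conjecture~B asserts that its domain, as $\ov q$ varies, is the free perverse algebra on one class if $R=\Q$, and the free unstable perverse algebra on one class if $R=\F_2$. They proved Conjecture~A for $d=1$ and $m\le n$. We know of no further progress. Here we settle both conjectures.

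In Theorem~\ref{thm:unique}, we show that $\res$ is injective for coefficients in any field, as soon as $\ov p$ is nondecreasing. This monotonicity cannot be dropped (Remark~\ref{rem:loose}).

Theorem~\ref{thm:main} extends the result of \cite{CST} to all operations and all primes, and makes it an equivalence. To an operation $\theta\in H^m(K(\F_\ell,n);\F_\ell)$ we attach an explicit function $w_\theta$ and prove that, for all loose perversities,
\[
\theta \text{ lifts to an operation } \cH^n_{\ov p}\to\cH^m_{\ov q}
\quad\Longleftrightarrow\quad \ov q\ge w_\theta\circ\ov p .
\]
For $\theta=\sq^i$, $P^i$ or $\beta P^i$, of degree $k$, one has $w_\theta(p)=\min(\ell p,p+k)$ when $0\le p\le n$ and $k\le(\ell-1)n$. Conjecture~B follows (Corollary~\ref{cor:B}). In Theorem~\ref{thm:pseudo}, we show that each failure to lift already occurs on a pseudomanifold with one singular stratum.

Theorem~\ref{thm:rings} characterizes the rings for which Conjecture~A holds. Over $\Z$, there is a nonzero operation $\cH^4_{\ov p}\to\cH^{26}_{\ov q}$, between GM-perversities, which vanishes on manifolds. As in \cite{CT}, our statements on uniqueness and its failure concern operations defined on all simplicial sets over $[d]$. We do not classify operations defined on pseudomanifolds only.

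The method is to replace $K(\pi,n,\ov p)$ by the $n$-fold bar construction of $\pi$, with its $n$ simplicial directions distributed among the strata. Perversity then becomes a condition on the multidegree in H.~Cartan's computation of $H_*(K(\pi,n))$ \cite{Car}. We use Cartan's multiplicative quasi-isomorphisms, in the form given in \cite{BLPRZ}, together with the tensor powers of an algebra indexed by pointed sets (see \cite{Pi}). Naturality in pointed sets is all we need. Naturality in the group would be impossible, by a theorem of G.~Solomadin and A.~Touz\'e \cite{ST}.

Section~\ref{sec:blowup} sets up blown-up cochains and Section~\ref{sec:model} builds the model. Uniqueness is proved in Section~\ref{sec:unique} and the optimal range in Section~\ref{sec:weight}. Section~\ref{sec:pseudo} deals with pseudomanifolds and Section~\ref{sec:rings} with general rings. Throughout, $\ell$ is a prime and $\F=\F_\ell$.

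\section{Blown-up cochains and natural operations}\label{sec:blowup}

We recall the definitions of \cite{CST,CT}, in a form suited to inductions on the number of strata.

A \emph{regular simplex} is a sequence $J=(J_0,\dots,J_d)$ of finite totally ordered sets with $J_d\ne\emptyset$. Morphisms are sequences of order-preserving maps. We write $J_{\ge s}$ for the concatenation $J_s*\dots*J_d$, and we identify an ordered set with the simplex it spans. A \emph{stratified set} is a presheaf $X$ on regular simplices. Its \emph{regular part} is the simplicial set $X^\reg=X(\emptyset,\dots,\emptyset,-)$. These are the restricted simplicial sets over $[d]$ of \cite{CT}: the blown-up cochains of a simplicial set over $[d]$ involve only its regular simplices. A filtered face set of \cite{CST} gives a stratified set by free adjunction of degeneracies, with the same blown-up complex.

The stratum $s$ has codimension $d-s$. A \emph{loose perversity} is an integer-valued function $\ov p$ of the codimension, with $\ov p(0)=0$. We set $p_s=\ov p(d-s)$. Thus $\ov p$ is \emph{nondecreasing} if $p_0\ge\dots\ge p_d=0$. It is a \emph{GM-perversity} if $\ov p(1)=\ov p(2)=0$ and $\ov p(c)\le\ov p(c+1)\le\ov p(c)+1$. We also allow the value $\infty$ for the perversity $\ov q$ of the target.

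Let $N^*$ denote normalized cochains, and let $cI=I*\{v\}$ be the cone on $I$. For an abelian group $G$, set
\[
\tN(J;G)=N^*(cJ_0)\otimes\dots\otimes N^*(cJ_{d-1})\otimes N^*(J_d)\otimes G .
\]
For $s<d$, restrict $\omega\in\tN(J;G)$ to the face where $cJ_s$ is replaced by $J_s$. The \emph{perverse degree} $\|\omega\|_s$ is the largest total degree, in the factors of index $>s$, of a term of this restriction. It is $-\infty$ if the restriction is zero. The subcomplex $\tN_{\ov q}(J;G)$ consists of the $\omega$ with $\|\omega\|_s,\|\delta\omega\|_s\le q_s$ for all $s<d$. The complex $\tN_{\ov q}(X;G)$ is formed of the natural maps $X\to\tN_{\ov q}(-;G)$, and $\cH^*_{\ov q}(X;G)$ is its cohomology. For the filtered singular simplices of a pseudomanifold, this is the hypercohomology of Deligne's sheaf \cite[Theorem A]{CST2}. We omit $G$ when it is fixed.

Cup products are taken factor by factor, and perverse degrees are subadditive for them. A function $f\colon J_{\ge s}\to\Z$ defines $f^{(s)}\in\tN^0(J;\Z)$ by
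\[
f^{(s)}(x_0,\dots,x_d)=f(x_i),\quad\text{where $i\ge s$ is the first index with } x_i\ne v .
\]
On the face $x_i\in J_i$, with $i\ge s$, this function does not depend on $x_{i+1},\dots,x_d$. Therefore
\begin{equation}\label{eq:df}
\|\delta f^{(s)}\|_i\le0\ \text{ for } i\ge s,\qquad \|\delta f^{(s)}\|_i\le1\ \text{ for } i<s .
\end{equation}
In particular, multiplication by $f^{(0)}$ preserves each $\tN_{\ov q}(J)$.

We write $\tau_{\le q}$ for the canonical truncation and $\Tot$ for the normalized total complex of a cosimplicial cochain complex. If $d\ge1$ and $I$ is a finite ordered set, $X^I=X(I,-)$ is a stratified set with strata $1,\dots,d$. We keep the same symbol for a perversity and its restriction to these strata.

\begin{lemma}\label{lem:rec}
Set $D(I)=\tN_{\ov q}(X^I)$. Then $\tN_{\ov q}(X)$ is naturally the homotopy pullback of
\[
D(\emptyset)\longrightarrow\Tot D\longleftarrow\Tot\tau_{\le q_0}D,
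\]
where the totalizations are taken over $I\neq\emptyset$.
\end{lemma}

\begin{proof}
Expand $\omega\in\tN(J)$ as $\sum_F1_F\otimes\omega_F$, over the faces $F$ of $cJ_0$. Then $\omega\in\tN_{\ov q}(J)$ if, and only if, each $\omega_F$ lies in $\tN_{\ov q}(J_1,\dots,J_d)$, and in its truncation $\tau_{\le q_0}$ when $v\notin F$. By naturality in $J_0$, a cochain on $X$ amounts to its components for $F=v$, $F=J_0$ and $F=cJ_0$. They range over $D(\emptyset)$, over $\Tot\tau_{\le q_0}D$ and over $\Tot D$ shifted by one. The differential is that of the homotopy pullback.
\end{proof}

By induction, for $\ov q=\ov\infty$, the restriction $\tN(X)\to N^*(X^\reg)$ is a quasi-isomorphism. So is its section $\omega\mapsto1\otimes\dots\otimes1\otimes\omega$. For any $\ov q$, we denote by $\res\colon\cH^*_{\ov q}(X)\to H^*(X^\reg)$ the restriction map.

For a simplicial set $L$, put $(X\times L)(J)=X(J)\times L(J_{\ge0})$. A \emph{homotopy} is a map $X\times\Delta^1\to Y$.

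\begin{lemma}\label{lem:htpy}
If $L$ is contractible, $X\times L\to X$ induces an isomorphism in $\cH^*_{\ov q}$. Hence homotopic maps induce the same map in $\cH^*_{\ov q}$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being classical. The induction hypothesis settles the term $D(\emptyset)$ of Lemma~\ref{lem:rec}. For $I\ne\emptyset$, the simplicial set $L(I*-)$ is a disjoint union of contractible simplicial sets indexed by $L(I)$, thanks to the extra degeneracy. By induction, $D(I)^{L(I)}\to\tN_{\ov q}((X\times L)^I)$ is a quasi-isomorphism. Since $L$ is contractible, the Eilenberg--Zilber theorem shows that $\Tot_I\tau_{\le q}D(I)\to\Tot_I(\tau_{\le q}D(I))^{L(I)}$ is a quasi-isomorphism for any $q\le\infty$.
\end{proof}

An element of $\Delta^1(J_{\ge0})$ is a function $h\colon J_{\ge0}\to\{0,1\}$. So a presheaf of abelian groups is contractible if it is naturally a module over $\Z^{J_{\ge0}}$. Likewise, each presheaf $\tN^j_{\ov p}(-;\pi)$ is contracted by $(\omega,h)\mapsto h^{(0)}\cup\omega$.

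\begin{definition}[\cite{CT}]
For an abelian group $\pi$, the \emph{perverse Eilenberg--MacLane space} $K(\pi,n,\ov p)$ is the stratified set of cocycles $J\mapsto Z^n\tN_{\ov p}(J;\pi)$. An \emph{operation} is a natural transformation of set-valued functors $\cH^n_{\ov p}(-;\pi)\to\cH^m_{\ov q}(-;G)$. It \emph{lifts} $\theta\in H^m(K(\pi,n);G)$ if it restricts to $\theta$ on regular parts.
\end{definition}

Maps $X\to K(\pi,n,\ov p)$ are cocycles, and $z+\delta(h^{(0)}\cup y)$ is a homotopy from $z$ to $z+\delta y$. By Lemma~\ref{lem:htpy} and Yoneda's lemma, operations therefore correspond to elements of $\cH^m_{\ov q}(K(\pi,n,\ov p);G)$; this is \cite[Theorem C]{CT}. The regular part of $K(\pi,n,\ov p)$ is $K(\pi,n)$, and the lifts of $\theta$ are its preimages under
\begin{equation}\label{eq:res}
\res\colon\cH^m_{\ov q}(K(\pi,n,\ov p);G)\to H^m(K(\pi,n);G).
\end{equation}
This is the map of Conjecture~A. A cocycle of degree $n$ has perverse degrees at most $n$, so $K(\pi,n,\ov p)=K(\pi,n,\min(\ov p,n))$. We may thus always assume $\ov p\le n$.

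\section{A multisimplicial model}\label{sec:model}

In this section, $\ov p\le n$ is nondecreasing, and $\pi$, $G$ are arbitrary abelian groups. For a $(d+1)$-fold simplicial set $B$, define
\[
N_{\ov q}(B)=\Tot_0\,\tau_{\le q_0}\Tot_1\,\tau_{\le q_1}\cdots\tau_{\le q_{d-1}}\Tot_d\,G^B .
\]
This is a subcomplex of the total cochain complex $N^*(B)=N_{\ov\infty}(B)$. For a nonempty finite set $I$, let $W(I)=\Z^I/\Z$ be the group of functions modulo constants. As a simplicial group, $W$ is the reduced free abelian group on $S^1=\Delta^1/\partial\Delta^1$. Put $p_{-1}=n$, $r_s=p_{s-1}-p_s\ge0$, and
\[
B(\pi,n,\ov p)(I_0,\dots,I_d)=\pi\otimes W(I_0)^{\otimes r_0}\otimes\dots\otimes W(I_d)^{\otimes r_d}.
\]

\begin{proposition}\label{prop:model}
There are isomorphisms $\cH^*_{\ov q}(K(\pi,n,\ov p))\cong H^*(N_{\ov q}(B(\pi,n,\ov p)))$, natural in $\ov q$ and $\pi$. They identify \eqref{eq:res} with the map induced by the inclusion $N_{\ov q}\subset N^*$. The identification of the targets is induced by a zigzag of maps of multisimplicial sets.
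\end{proposition}

The proof uses two lemmas. To a $(d+1)$-fold simplicial set $B$, associate the stratified set $B^\sharp(J)=B(J_{\ge0},\dots,J_{\ge d})$. To a stratified set $X$, associate the $(d+1)$-fold simplicial set $X^\circ$ obtained by taking all the $J_s$ nonempty. Restriction to the face $J_0\times\dots\times J_d$ gives a map $\tN_{\ov q}(X)\to N_{\ov q}(X^\circ)$. The inclusions $J_s\subset J_{\ge s}$ give a map $B^{\sharp\circ}\to B$.

\begin{lemma}\label{lem:dec}
For any $B$, the maps $\tN_{\ov q}(B^\sharp)\to N_{\ov q}(B^{\sharp\circ})\leftarrow N_{\ov q}(B)$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. We have $(B^\sharp)^I=(B_I)^\sharp$, where $B_I(I_1,\dots,I_d)=B(I*I_1,I_1,\dots,I_d)$. So there are quasi-isomorphisms, natural in $I$,
\[
D(I)=\tN_{\ov q}(B_I^\sharp)\to N_{\ov q}(B_I^{\sharp\circ})\leftarrow N_{\ov q}(B_I)=\Tot_{I_1}\Phi(I*I_1,I_1).
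\]
Here $\Phi(I_0,I_1)=\tau_{\le q_1}N_{\ov q}(B(I_0,I_1,-))$, or $\Phi=G^B$ if $d=1$. Consider the maps
\begin{align*}
\Tot_{I_1}\Phi(I_1,I_1)&\to\Tot_I\Tot_{I_1}\Phi(I*I_1,I_1),\\
\Tot_{I_1}\Phi(I,I_1)&\to\Tot_{I_1}\Phi(I*I_1,I_1)\qquad(I\ne\emptyset).
\end{align*}
The first is a quasi-isomorphism because, for fixed $I_1$, there is an extra degeneracy in the direction $I$. For the second, separate the two occurrences of $I_1$ by the Eilenberg--Zilber theorem and use the extra degeneracy in the first occurrence.

The first map shows that $D(\emptyset)\to\Tot D$ is a quasi-isomorphism. By Lemma~\ref{lem:rec}, the maps
\[
\tN_{\ov q}(B^\sharp)\to\Tot\tau_{\le q_0}D\to\Tot_I\tau_{\le q_0}N_{\ov q}(B_I^{\sharp\circ})=N_{\ov q}(B^{\sharp\circ})
\]
are quasi-isomorphisms. The second map shows that $N_{\ov q}(B(I,-))\to N_{\ov q}(B_I^{\sharp\circ})$ is a quasi-isomorphism for $I\ne\emptyset$. It remains to apply $\Tot_I\tau_{\le q_0}$.
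\end{proof}

Now let $B=B(\pi,n,\ov p)$ and $K=K(\pi,n,\ov p)$. Define $\phi\colon B^\sharp\to K$ by
\[
\phi(g\otimes f_1\otimes\dots\otimes f_n)=g\,\delta f_1^{(s_1)}\cup\dots\cup\delta f_n^{(s_n)},\qquad f_j\in W(J_{\ge s_j}),
\]
where $s_1\le\dots\le s_n$ and each $s$ occurs $r_s$ times. By \eqref{eq:df}, this cocycle has perverse degree at most $r_{s+1}+\dots+r_d=p_s$ along $s$, as required. For $d=0$, this is in the spirit of M.~Karoubi's noncommutative differential forms \cite{Ka}.

\begin{lemma}\label{lem:phi}
The map $\phi$ induces an isomorphism in $\cH^*_{\ov q}$.
\end{lemma}

\begin{proof}
Write $Z^r(I)$ for the group of integral $r$-cocycles on $I$. The map
\begin{equation}\label{eq:WZ}
W^{\otimes r}\to Z^r,\qquad f_1\otimes\dots\otimes f_r\mapsto\delta f_1\cup\dots\cup\delta f_r,
\end{equation}
sends the fundamental class of $S^1\wedge\dots\wedge S^1$ to a generator of $\pi_r(Z^r)$. It is therefore a weak equivalence of degreewise free simplicial abelian groups, hence a simplicial homotopy equivalence. This settles the case $d=0$.

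Let $d\ge1$ and assume the result with one stratum less, for all $\pi$ and all $n\ge0$. We use Lemma~\ref{lem:rec}. The map $(B^\sharp)^\emptyset\to K^\emptyset$ is the map $\phi$ for the strata $1,\dots,d$, so it is covered by induction. It remains to prove that $(B^\sharp)^I\to K^I$ becomes a quasi-isomorphism under $\Tot_I\tau_{\le q}\tN_{\ov q}$, for $q\le\infty$.

Set $p=p_0$ and $r=n-p$. On the strata $1,\dots,d$, set $C=\tN_{\ov p}(-;\pi)$, $K'(A)=K(A,p,\ov p)$ and $B'(A)=B(A,p,\ov p)$. For $I\neq\emptyset$, consider the diagram
\[
\xymatrix@C=9mm{
(B^\sharp)^I\ar[r]^-{\phi}\ar[d]_a&K^I\ar[r]^-b&Z^n(N^*(I)\otimes\tau_{\le p}C)\\
B'(W(I)^{\otimes r}\otimes\pi)^\sharp\ar[r]^-{\phi}&K'(W(I)^{\otimes r}\otimes\pi)\ar[r]^-e&K'(Z^r(I)\otimes\pi).\ar[u]_i
}
\]
The map $a$ restricts $f_1,\dots,f_r$ to $I$, the map $b$ restricts from $cI$ to $I$, and $e$ comes from \eqref{eq:WZ}. The map $i$ is the inclusion of $Z^r(I)\otimes Z^pC$. The diagram is natural in $I$. It commutes because $f^{(0)}$ restricts to $f|_I\otimes1$ on the face $x_0\in I$.

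The lower $\phi$ is covered by induction. The map $e$ is handled by the fact that any functor, applied degreewise, preserves simplicial homotopy equivalences \cite{DP}. By Lemma~\ref{lem:htpy}, it suffices to show that $a$, $b$ and $i$ are homotopy equivalences for each fixed $I$.

For $a$, choose a vertex of $I$. This gives a splitting $W(I*J_{\ge1})\cong W(I)\oplus\Z^{J_{\ge1}}$. So $a$ is a projection whose kernel is a direct sum of $\Z^{J_{\ge1}}$-modules, and this kernel is contractible.

For $b$ and $i$, let $E_j$ be the complex $\Z\xrightarrow{=}\Z$ in degrees $j-1$ and $j$. For any complex $C'$, one has $Z^n(E_j\otimes C')\cong C'^{\,n-j}$. The map $N^*(cI)\to N^*(I)$ is a split surjection of complexes whose kernel is a sum of $E_j$'s. So $b$ is a projection whose kernel is a sum of presheaves $C^j$, which are contractible. Finally, $N^*(I)$ is the sum of $\Z$, in degree $0$, and of $E_j$'s with $j\ge1$. In $Z^n(N^*(I)\otimes\tau_{\le p}C)$, each $E_j$ with $j>r$ contributes a contractible summand $C^{n-j}$, and those with $j<r$ contribute $0$. The remaining summands form exactly $Z^r(I)\otimes Z^pC$.
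\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Combine Lemmas~\ref{lem:dec} and~\ref{lem:phi}, for $\ov q$ and for $\ov\infty$. On the targets, the zigzag is $K^\reg\leftarrow(B^\sharp)^\reg\leftarrow B^{\sharp\circ}\to B$.
\end{proof}

\section{Uniqueness of lifts}\label{sec:unique}

\begin{theorem}\label{thm:unique}
Let $\pi$ be an abelian group and $G$ a vector space over a field. Let $\ov p$ and $\ov q$ be loose perversities, with $\ov p$ nondecreasing. Then the map \eqref{eq:res} is injective for all $n$ and $m$.
\end{theorem}

We treat characteristic $\ell$ first. For a graded commutative augmented $\F$-algebra $A$ and a finite pointed set $T$, let $A^{\otimes T}$ be the tensor product of copies of $A$ indexed by $T\setminus\{*\}$. The product and the augmentation make it a functor of $T$. Writing $\widetilde\Z T$ for the reduced free abelian group, we have $\F[\pi\otimes\widetilde\Z T]=\F[\pi]^{\otimes T}$. The normalized complex of $A^{\otimes S^1}$ is the bar construction $\ov BA$, with its shuffle product.

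Let $\pi$ be finitely generated. Set $A_0=\F[\pi]$ and $A_{j+1}=\Tor^{A_j}(\F,\F)$. The algebra $A_j$ is graded by multidegrees $t=(t_1,\dots,t_j)$, where $t_i$ is the homological degree of the $i$-th $\Tor$. Signs are governed by the total degree. For $p\le j$, we write $|t|_p=t_1+\dots+t_p$.

\begin{lemma}[Cartan]\label{lem:cartan}
There are quasi-isomorphisms of differential graded algebras $A_{j+1}\to\ov BA_j$ that preserve multidegrees.
\end{lemma}

\begin{proof}
Let $y$ have even degree, or any degree if $\ell=2$, and let $z$ have odd degree. The following maps are multiplicative quasi-isomorphisms (\cite{Car}, \cite[Propositions 2.2 and 2.3]{BLPRZ}):
\begin{align*}
\Lambda(\sigma y)\otimes\Gamma(\varphi y)&\to\ov B(\F[y]/y^h),&\sigma y&\mapsto[y],\quad\gamma_i\varphi y\mapsto[y^{h-1}|y|\cdots|y^{h-1}|y],\\
\Gamma(\sigma z)&\to\ov B\Lambda(z),&\gamma_i\sigma z&\mapsto[z|\cdots|z].
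\end{align*}
So are $\Lambda(\sigma)\to\ov B\F[\Z]$, $\sigma\mapsto[g-1]$ with $g$ a generator, and $\F\to\ov B\F[\Z/h]$ for $h$ prime to $\ell$. Now $\F[\Z/\ell^i]=\F[y]/y^{\ell^i}$, and a divided power algebra $\Gamma(u)$ is the tensor product of the algebras $\F[\gamma_{\ell^i}u]/(\gamma_{\ell^i}u)^\ell$. By induction, each $A_j$ is a tensor product of algebras from this list. We combine the maps by the shuffle product.
\end{proof}

\begin{proposition}\label{prop:modl}
Theorem~\ref{thm:unique} holds if $G$ is an $\F$-vector space. If $\pi$ is finitely generated and $\ov p\le n$, then $\cH^*_{\ov q}(K(\pi,n,\ov p);\F)$ is dual to the part of $A_n$ of multidegrees $t$ such that $|t|_{p_s}\le q_s$ for all $s<d$.
\end{proposition}

\begin{proof}
We work with chains over $\F$. Define $N^{\ov q}(B)$ like $N_{\ov q}(B)$, using the quotient truncation $C/(C_{>q}+\partial C_{q+1})$, so that $N_{\ov q}(B)=\Hom(N^{\ov q}(B),G)$. By Proposition~\ref{prop:model}, we must show that $N_*(B)\to N^{\ov q}(B)$ is onto in homology, for $B=B(\pi,n,\ov p)$. Both complexes commute with filtered colimits in $\pi$, so we may assume that $\pi$ is finitely generated.

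The maps of Lemma~\ref{lem:cartan} are multiplicative, and the shuffle map is associative and commutative. Hence the quasi-isomorphisms
\[
A_{j+1}^{\otimes T}\to(\ov BA_j)^{\otimes T}\to N_*\big(A_j^{\otimes(T\wedge S^1)}\big)
\]
are natural in $T$. Iterating, with $S^r=(S^1)^{\wedge r}$, we obtain natural quasi-isomorphisms
\begin{equation}\label{eq:loday}
A_{j+r}^{\otimes T}\to N_*\big(A_j^{\otimes(T\wedge S^r)}\big)
\end{equation}
that preserve $t_1,\dots,t_j$.

Let $B_s(T)$ be the $(d-s+1)$-fold simplicial set $\pi\otimes\widetilde\Z(T\wedge S^{r_s}\wedge\dots\wedge S^{r_d})$. Let $M_s(T)$ be the quotient of $A_{p_{s-1}}^{\otimes T}$ that retains the multidegrees with $|t|_{p_i}\le q_i$ for $s\le i<d$. By descending induction on $s$, we construct quasi-isomorphisms
\[
M_s(T)\to N^{\ov q}(B_s(T)),
\]
natural in $T$ and $\ov q$. For $s=d$, take \eqref{eq:loday} with $j=0$. Given the map for $s+1$, apply it to $T\wedge S^{r_s}$ in each simplicial degree. Its domain has zero differential and total degree $|t|_{p_s}$. So truncating at $q_s$ just imposes the condition $|t|_{p_s}\le q_s$. Now totalize, and compose with \eqref{eq:loday} for $j=p_s$ and $r=r_s$, taken in the retained multidegrees. This gives the map for $s$.

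For $s=0$ and $T=S^0$, we find that $N_*(B)\to N^{\ov q}(B)$ induces in homology the projection $A_n\to M_0(S^0)$.
\end{proof}

The next statement covers characteristic zero and completes the proof of Theorem~\ref{thm:unique}. We will use its full strength in Section~\ref{sec:rings}.

\begin{proposition}\label{prop:large}
Let $\ov p$ be nondecreasing and $m\ge1$. If $m!$ acts invertibly on the abelian group $G$, then \eqref{eq:res} is injective in degrees at most $m$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:model}. If $B$ is constant in its last direction, the truncation $\tau_{\le q_{d-1}}$ either kills the complex or has no effect. We may thus discard such directions and assume $r_d\ge1$, the case $n=0$ being trivial. Choose a degreewise free simplicial resolution $F'$ of $\pi\otimes W^{\otimes(r_d-1)}$ and put $F=F'\otimes W$. The map
\[
V=W(I_0)^{\otimes r_0}\otimes\dots\otimes W(I_{d-1})^{\otimes r_{d-1}}\otimes F(I_d)\to B
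\]
is a weak equivalence in the last direction, so we may replace $B$ by $V$. Over $\Z[1/m!]$, consider the natural ring map to the truncated symmetric algebra,
\[
\exp\colon\Z[1/m!][V]\to\bigoplus_{j\le m}S^j(V)[1/m!],\qquad[a]\mapsto\sum_{j\le m}a^j/j! .
\]
Suppose first that $V$ is replaced by $E\otimes W=K(E,1)$, with $E$ free abelian. The homology of the domain is the exterior algebra $\bigwedge^*E$. That of the target is $\bigwedge^{\le m}E$, by the K\"unneth formula and passage to coinvariants of symmetric groups. The map is multiplicative and is the identity in degree one, so it is the projection.

Separate the directions of $F'$ and $W$ by the Eilenberg--Zilber theorem. It follows that, in the last direction, $\Hom(\exp,G)$ is bijective in cohomology in degrees $\le m$ and injective in degree $m+1$. This property is preserved by truncation and totalization. It is therefore enough to prove injectivity with $\Hom(S^jV,G)$ in place of $G^V$, for $j\le m$.

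This group is a natural direct summand of $\Hom(V^{\otimes j},G)$. Each factor $W(I_s)^{\otimes jr_s}$ of $V^{\otimes j}$ is free of finite rank, so it commutes with truncations, and its totalization is a shift by $jr_s$ up to homotopy. Up to a shift, the inclusion $N_{\ov q}\subset N^*$ thus becomes the inclusion of a truncation of $\Hom(N_*F^{\otimes j},G)$. This is injective in cohomology.
\end{proof}

\begin{remark}\label{rem:products}
Propositions~\ref{prop:model} and~\ref{prop:modl} extend to finite products of perverse Eilenberg--MacLane spaces with nondecreasing perversities. In Lemma~\ref{lem:phi}, take the product of the diagrams. In Proposition~\ref{prop:modl}, take the tensor product of the maps \eqref{eq:loday}, with one pointed set per factor; the condition at $s$ then bounds the sum of the numbers $|t|_{p_s}$ of the factors. So mod $\ell$ operations in several variables are also determined by their restrictions to regular parts.
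\end{remark}

\begin{remark}\label{rem:loose}
Theorem~\ref{thm:unique} fails without monotonicity. Take $d=n=2$, $\pi=G=\F$, $(p_0,p_1)=(1,2)$ and $(q_0,q_1)=(0,1)$, and apply Lemma~\ref{lem:rec} to $K(\F,2,\ov p)$. By Proposition~\ref{prop:model}, $D(\emptyset)\simeq\tau_{\le1}N^*(K(\F,2))\simeq\F$. The equivalences $b$ and $i$ of Lemma~\ref{lem:phi} do not use monotonicity. They give $D(I)\simeq\tau_{\le1}N^*(K(W(I)\otimes\F,1))$ for $I\neq\emptyset$. Hence $\Tot\tau_{\le0}D\simeq\F$ and $H^2(\Tot D)=\F$. The connecting map produces a nonzero class of degree $3$ in the kernel of $\res$.
\end{remark}

\section{The optimal perversity of an operation}\label{sec:weight}

Coefficients are now in $\F$. A \emph{letter} is an integer $k\ge1$ of the form $2i(\ell-1)+\varepsilon$, with $\varepsilon\in\{0,1\}$. We set $\St^k=\beta^\varepsilon P^i$ if $\ell$ is odd and $\St^k=\sq^k$ if $\ell=2$. Let $\cW_n$ be the set of words $\alpha=(k_1,\dots,k_j)$, including the empty word, such that
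\begin{equation}\label{eq:words}
k_i\ge\ell k_{i+1}\quad\text{and}\quad k_1\le(\ell-1)(n+k_2+\dots+k_j).
\end{equation}
Terminal segments of such words belong to $\cW_n$. Let $\iota$ be the fundamental class of $K(\F,n)$, $n\ge1$, and put $\St^\alpha=\St^{k_1}\cdots\St^{k_j}$. By Serre \cite{Se} and Cartan \cite{Car}, the algebra $H^*(K(\F,n))$ is free graded commutative (polynomial if $\ell=2$). Its generators are the $\St^\alpha\iota$ for which the last inequality of \eqref{eq:words} is strict or $\alpha$ is empty. The other words give their iterated $\ell$-th powers. So $H^*(K(\F,n))$ has a basis of \emph{monomials}
\[
\mu=\prod_{\alpha\in\cW_n}(\St^\alpha\iota)^{e_\alpha},\qquad 0\le e_\alpha<\ell,\quad e_\alpha\le1\text{ if $\St^\alpha\iota$ has odd degree.}
\]

\begin{definition}
For $p\ge0$, the \emph{weights} of words and monomials are given by
\[
w_\emptyset(p)=\min(p,n),\qquad w_{(k,\alpha)}(p)=\min\big(\ell\,w_\alpha(p),\,w_\alpha(p)+k\big),\qquad w_\mu(p)=\sum_\alpha e_\alpha w_\alpha(p).
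\]
If $\theta\ne0$ has positive degree, $w_\theta(p)$ is the largest weight of a monomial occurring in $\theta$. For $p<0$, we set $w_\theta(p)=-\infty$.
\end{definition}

A weight never exceeds the degree of the class, and it equals that degree when $p\ge n$.

\begin{theorem}\label{thm:main}
Let $n,m\ge1$, and let $\ov p$, $\ov q$ be loose perversities.
\begin{enumerate}
\item A nonzero $\theta\in H^m(K(\F,n))$ lifts to an operation $\cH^n_{\ov p}\to\cH^m_{\ov q}$ if, and only if, $\ov q(c)\ge w_\theta(\ov p(c))$ for $1\le c\le d$.
\item If $\ov p$ is nondecreasing, the lift is unique and every nonzero operation is such a lift. Thus $\cH^*_{\ov q}(K(\F,n,\ov p))$ has as a basis the monomials $\mu$ with $w_\mu\circ\ov p\le\ov q$.
\end{enumerate}
\end{theorem}

We first construct enough lifts, and then show by counting that there are no more. For $\ell=2$, the next lemma and the idea of its proof are due to \cite[Lemma 3.1]{CST}.

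\begin{lemma}\label{lem:cochain}
Let $z\in\tN^n(X)$ be a cocycle and $k\le(\ell-1)n$ a letter. There is a cocycle $\St^kz\in\tN^{n+k}(X)$, representing $\St^k[z]$ on $X^\reg$, such that for all $s<d$,
\[
\|\St^kz\|_s\le\min(\ell\|z\|_s,\|z\|_s+k).
\]
\end{lemma}

\begin{proof}
Normalized cochains are natural algebras over the Barratt--Eccles operad $\mathcal E$, and the diagonal of $\mathcal E$ makes their tensor products $\mathcal E$-algebras \cite{BF}. So $\tN(J)$ and $\tN(X)$ are $\mathcal E$-algebras, compatibly with restriction to faces and to $X^\reg$. Map the periodic free resolution of $\F$ over $\F[\Z/\ell]$ equivariantly to $\mathcal E(\ell)$, and let $e_j$ be the image of its generator of degree $j$. Then $e_{(\ell-1)n-k}(z,\dots,z)$ is a cocycle. On $X^\reg$ it represents $\St^k[z]$ up to a unit \cite{May}. We take the appropriate multiple as $\St^kz$.

On a simplex $J$, restrict to the face that defines $\|\cdot\|_s$. If $z$ vanishes there, so does $\St^kz$. Otherwise put $p=\|z\|_s$. The restriction of $z$ is a sum of terms $a\otimes b$, where $a$ and $b$ are pure tensors in the factors of index $\le s$ and $>s$ respectively. They satisfy $|b|\le p$ and $|a|\ge n-p$. The restriction of $\St^kz$ is a combination of terms
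\[
e'(a_1,\dots,a_\ell)\otimes e''(b_1,\dots,b_\ell),\qquad e',e''\in\mathcal E(\ell).
\]
The second factor has degree at most $\ell p$. A natural multilinear operation on normalized cochains vanishes if its output has degree $j$ smaller than the degree of one input, because that input vanishes on $\Delta^j$. Apply this in each factor of index $\le s$. If $e'(a_1,\dots,a_\ell)\ne0$, its degree is then at least $|a_1|\ge n-p$. So the second factor has degree at most $(n+k)-(n-p)=p+k$.
\end{proof}

For $\pi=\F$ we have $A_0=\F[y]/y^\ell$. By the proof of Lemma~\ref{lem:cartan}, $A_n$ is a tensor product of monogenic algebras, of height $\ell$ in even degree and of height $2$ in odd degree. A generator of $A_n$, of multidegree $t$ and total degree $e$, gives the following generators of $A_{n+1}$, for $j\ge0$:
\begin{equation}\label{eq:gens}
\begin{array}{ll}
\sigma y\ \text{ and }\ \gamma_{\ell^j}\varphi y,\ \text{ of multidegrees } (t,1)\text{ and }\ell^j(\ell t,2),&\text{if $e$ is even or $\ell=2$,}\\[2pt]
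\gamma_{\ell^j}\sigma z,\ \text{ of multidegree }\ell^j(t,1),&\text{otherwise.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:count}
There is a bijection between $\cW_n$ and the generators of $A_n$ such that the multidegree $t(\alpha)$ of the generator attached to $\alpha$ satisfies $|t(\alpha)|_p=w_\alpha(p)$ for $0\le p\le n$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $\cW_0=\{\emptyset\}$ and the generator $y$ of $A_0$. Let $\alpha\in\cW_n$, and let $e$ be the sum of $n$ and its letters. We list the words of $\cW_{n+1}$ whose longest terminal segment in $\cW_n$ is $\alpha$. One of them is $\alpha$, now of degree $e+1$.

A first added letter $k$ must satisfy $(\ell-1)e<k\le(\ell-1)(e+1)$. There is exactly one such letter, and it is admissible since $\ell k_1\le(\ell-1)e$. It is $k=(\ell-1)e+1$ if $e$ is even or $\ell=2$, and $k=(\ell-1)(e+1)$ otherwise. The new degree $e'$ is $\ell e+2$ or $\ell(e+1)$ respectively, and it is even.

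The next letter lies between $\ell k$ and $(\ell-1)e'$. This interval has length at most $\ell-2$ and ends at a multiple of $2(\ell-1)$. So the letter is $(\ell-1)e'$. In the same way, each further letter is $\ell-1$ times the current degree, and it multiplies the degree by $\ell$.

We thus get one word for each generator in \eqref{eq:gens}, of the same degree. This gives the equality for $p=n+1$. For $p\le n$, each added letter is at least $\ell-1$ times the current weight, so it multiplies the weight by $\ell$. This agrees with \eqref{eq:gens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The universal cocycle on $K(\F,n,\ov p)$ has perverse degree at most $\min(p_s,n)$ along $s$. By Lemma~\ref{lem:cochain} and cup products, each monomial $\mu$ of degree $m$ is the restriction of a cocycle of perverse degrees at most $w_\mu(p_s)$. So the condition in (1) is sufficient.

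For the converse, fix $s$ with $p_s\ge0$ and restrict a lift to the stratified sets whose only strata are $s$ and $d$. This reduces us to $d=1$, with $p=\min(p_s,n)$ and $q=q_s$. The image of \eqref{eq:res} contains the monomials of degree $m$ with $w_\mu(p)\le q$. By Proposition~\ref{prop:modl}, its dimension is that of the part of $A_n$ of degree $m$ with $|t|_p\le q$. By Lemma~\ref{lem:count}, this is exactly the number of those monomials. They therefore span the image, and $w_\theta(p)\le q$.

Assertion (2) follows from (1) and Theorem~\ref{thm:unique}. In degree $0$, the unit lifts exactly when $\ov q\ge0$, by Proposition~\ref{prop:modl}.
\end{proof}

For $\ell=2$, the lifts of $\sq^i$ given by Lemma~\ref{lem:cochain} are those of \cite{CST}. For nondecreasing perversities, Theorem~\ref{thm:unique} and Remark~\ref{rem:products} show that any classical identity between mod $\ell$ operations holds between their lifts, in every perversity where both sides are defined. This includes the Cartan and Adem relations at all primes. The optimal range of a composite can be smaller than the one given in \cite{CST}. For instance, if $n\ge3$ and $\ov p(c)=1$, the operation $\sq^1\sq^2=\sq^3$ has weight $2$ in codimension $c$, while the bound stated there is $3$.

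\begin{corollary}\label{cor:B}
Let $\ov p$ be nondecreasing and $n\ge1$. Give the fundamental class $\iota$ the perverse degree $\min(\ov p,n)$.
\begin{enumerate}
\item $\cH^*_\bullet(K(\F_2,n,\ov p);\F_2)$ is the polynomial perverse algebra on the $\sq^\alpha\iota$, with $\alpha$ admissible of excess $<n$. Their perverse degrees are computed by the rule $\|\sq^kx\|=\min(2\|x\|,\|x\|+k)$.
\item $\cH^*_\bullet(K(\Q,n,\ov p);\Q)$ is the free graded commutative perverse algebra on $\iota$.
\end{enumerate}
\end{corollary}

This is Conjecture~B of \cite{CT}. Replacing $\ov p$ by $\min(\ov p,n)$ is forced, as observed at the end of Section~\ref{sec:blowup}.

\begin{proof}
The map $\res$ is multiplicative and injective. A word that represents a square has twice the weight of the squared class, so (1) restates Theorem~\ref{thm:main}.

For (2), cup products lift $\iota^j$ when $\ov q\ge j\min(\ov p,n)$. For the converse, we reduce as above to $d=1$ and $p\le n$. Take $B(I_0,I_1)=M(I_0)\times L(I_1)$, with $M=(S^{n-p})^j$ and $L=(S^p)^j$. By Lemma~\ref{lem:dec}, $\cH^*_{\ov q}(B^\sharp)=H^*(M)\otimes H^{\le q}(L)$. Let $a_i$, $b_i$ be the generators of the reduced cohomology of the spheres. The class $x=\sum a_i\times b_i$ has perversity $p$. If $n$ is even or $j=1$, then $x^j$ is nonzero and lies in $H^*(M)\otimes H^{jp}(L)$. Hence $q\ge jp$.
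\end{proof}

\section{Optimality on pseudomanifolds}\label{sec:pseudo}

Perverse Eilenberg--MacLane spaces are not pseudomanifolds, so Theorem~\ref{thm:main} leaves room for a better bound on geometric objects. We show that there is none.

\begin{theorem}\label{thm:pseudo}
Let $\theta\in H^m(K(\F,n))$ be nonzero, with $n,m\ge1$, and let $0\le q<w_\theta(p)$. For every large enough $c$, there is a PL-pseudomanifold $Y$ with one singular stratum, of codimension $c$, with the following property. If $\ov p(c)=p$ and $\ov q(c)=q$, there is $x\in\cH^n_{\ov p}(Y)$ such that $\theta(\res\,x)$ is not the restriction of a class of $\cH^m_{\ov q}(Y)$. For $\ell=2$, any $c>w_\theta(p)$ will do.
\end{theorem}

In particular, for $1\le i\le n$ and $\ov p\le n$, the bound $\min(2\ov p,\ov p+i)$ for $\sq^i$ is optimal in each codimension $c$ where it is at most $c-1$. This covers the whole range of GM-perversities.

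We may assume $1\le p\le n$. Our examples have the form $Y=\widetilde S\times_\Gamma\mathring cL$. Here $\Gamma$ is a finite group acting on a closed $(c-1)$-manifold $L$, the space $\mathring cL$ is the open cone, and $\widetilde S\to S$ is a $\Gamma$-covering of a closed connected manifold. By the construction of Deligne's sheaf, $\res$ is then the map
\begin{equation}\label{eq:cone}
H^*(S;\tau_{\le q}N^*(L))\to H^*(S;N^*(L)),
\end{equation}
with coefficients in complexes of local systems.

\subsection{The prime $2$}
Here a trivial group $\Gamma$ suffices.

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:pseudo}]
Let $\alpha\in\cW_n$ and consider $\sq^\alpha(x_1\cdots x_n)$ in $\F_2[x_1,\dots,x_n]$, with $|x_j|=1$. By the Cartan formula and instability, its degree in $x_1,\dots,x_j$ is at most $w_\alpha(j)$, for each $j$.

It contains the monomial $x^{t(\alpha)}$. Indeed, by the proof of Lemma~\ref{lem:count}, each word of $\cW_{n+1}$ acts as $(\sq^\alpha)^{2^j}$ for some $\alpha\in\cW_n$, and has multidegree $2^j(t(\alpha),1)$. Moreover, the part of $\sq^\alpha(x_1\cdots x_{n+1})$ that is linear in $x_{n+1}$ is $\sq^\alpha(x_1\cdots x_n)x_{n+1}$. So the claim follows by induction on $n$.

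Thus $x^{t(\alpha)}$ is the lexicographically leading monomial. The same recursion shows that $t$ is injective. Let $f_\alpha$ be the part of $\sq^\alpha(x_1\cdots x_n)$ of degree $w_\alpha(p)$ in $x_1,\dots,x_p$. It contains $x^{t(\alpha)}$, so the $f_\alpha$ are linearly independent.

Put $w=w_\theta(p)$. Let $N$ be the largest number of factors $\sq^\alpha\iota$ in a monomial of $\theta$ of weight $w$. Take $x=\sum_{a=1}^Nx_{a,1}\cdots x_{a,n}$. Consider the part of $\theta(x)$ that involves all the indices $a$ and has degree $w$ in the variables $x_{a,j}$ with $j\le p$. It equals
\[
\sum f_{\alpha_1}\otimes\dots\otimes f_{\alpha_N},
\]
summed over the monomials of $\theta$ of weight $w$ with $N$ factors, and over all orderings of their factors. The factors of a monomial are distinct, so this sum is not zero. Choose a term $\prod x_{a,j}^{u_{a,j}}$ in it, and set
\[
S=\prod_{a,\,j>p}\mathbb{RP}^{u_{a,j}},\qquad L=S^{c-1-w}\times\prod_{a,\,j\le p}\mathbb{RP}^{u_{a,j}}.
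\]
Then $x\in H^{n-p}(S)\otimes H^p(L)$, while $\theta(x)$ is a nonzero element of $H^{m-w}(S)\otimes H^w(L)$. We conclude with \eqref{eq:cone}.
\end{proof}

\subsection{Any prime}
For odd $\ell$, products do not suffice. For example, if $n=2$ and $p=1$, then $P^1$ has weight $\ell$, yet it kills all products of two classes of degree one. We create monodromy, and control it with A.~Borel's localization method \cite{Bo}.

Let $\Gamma$ be an elementary abelian $\ell$-group. Let $M$ be a covariant functor from nonempty finite sets to cochain complexes over $\F$. An element $\gamma\in\Gamma^{a+1}$ is a map $[a]\to\Gamma$. The formula $\eta(u)(\gamma)=M(\gamma)u$ defines a map to homogeneous cochains,
\[
\eta\colon\Tot M\to C^*(\Gamma;M(\Gamma)).
\]

\begin{lemma}\label{lem:borel}
Suppose that $H^j(M)=0$ for all but finitely many $j$, and that each $\dim H^j(M(I))$ is a polynomial in $|I|$ of degree less than $|\Gamma|$. Then $\eta$ is injective in cohomology.
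\end{lemma}

\begin{proof}
Let $e\in H^*(\Gamma)$ be the product of the Bocksteins of the nonzero elements of $H^1(\Gamma)$. It is not nilpotent. It restricts to zero on proper subgroups, so it kills the cohomology of modules induced from them. It suffices to prove that
\[
H^*(\Gamma)[e^{-1}]\otimes H^*(\Tot M)\to H^*(\Gamma;M(\Gamma))[e^{-1}]
\]
is an isomorphism. By the five lemma, we may assume that $M$ is concentrated in one degree. We use induction on the degree $b$ of its dimension polynomial.

Set $M_+(I)=M(I\sqcup\{*\})$. The map $M\to M_+$ is injective, because $I$ is a retract of $I\sqcup\{*\}$. Its cokernel has smaller degree, and is zero if $b=0$. So it is enough to treat $M_+$.

An extra degeneracy gives $\Tot M_+\simeq M(\{*\})$. The commuting idempotents that send one point of $I$ to $*$ give the cross-effect decomposition $M_+(I)=\bigoplus_{T\subset I}M_T$. Here $M_\emptyset=M(\{*\})$, and $\dim M_T$ depends only on $|T|$. Comparing dimensions, we get $M_T=0$ for $|T|>b$. For $I=\Gamma$, the group permutes the summands, and a subset $T$ with $0<|T|\le b<|\Gamma|$ has a proper stabilizer. So only $M_\emptyset$ survives the inversion of $e$.
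\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Take $d=1$, $B=B(\F,n,\ov p)$ and $D(I)=N^*(B(I,-))$. This is a functor on all maps of nonempty finite sets. Let $u\in H^n(\Tot D)$ be the fundamental class. By Proposition~\ref{prop:model} and Theorem~\ref{thm:main}, $u$ comes from $\Tot\tau_{\le p}D$, and $\theta(u)$ does not come from $\Tot\tau_{\le q}D$. We have $q<m$, and truncating at $m$ does not change cohomology in degree $m$. So $\theta(u)$ has a nonzero image in $H^m(\Tot M)$, where $M=\tau_{\le m}D/\tau_{\le q}D$.

The space $B(I,-)$ is a product of $(|I|-1)^{n-p}$ copies of $K(\F,p)$. By the K\"unneth formula, Lemma~\ref{lem:borel} applies to $M$ as soon as $|\Gamma|>m(n-p)$. On $\Tot D$, the map $\eta$ is induced by the map of bisimplicial sets
\[
\Gamma^{a+1}\times_\Gamma B(\Gamma,-)\to B([a],-),
\]
so it commutes with $\theta$. Therefore $\eta(u)$ comes from $H^n(\Gamma;\tau_{\le p}D(\Gamma))$, while $\theta(\eta(u))$ does not come from $H^m(\Gamma;\tau_{\le q}D(\Gamma))$.

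These facts persist when the $\Gamma$-space $B(\Gamma,-)$ and the classifying space of $\Gamma$ are replaced by highly connected approximations. A high skeleton of $B(\Gamma,-)$ is a finite $\Gamma$-complex. Triangulate it equivariantly and embed it in a permutation representation, to which we add trivial summands to reach any large dimension $c$. Let $L$ be the boundary of an invariant regular neighborhood. By general position, its equivariant map to the skeleton is highly connected. In the same way, choose a closed manifold $S$ with a highly connected map to the classifying space of $\Gamma$. We conclude with \eqref{eq:cone}.
\end{proof}

\section{Coefficients in a commutative ring}\label{sec:rings}

\begin{theorem}\label{thm:rings}
For a commutative ring $R$, the following are equivalent.
\begin{enumerate}
\item One has $\ell\in\ell^2R$ for every prime $\ell$.
\item For $\pi=G=R$, the map \eqref{eq:res} is injective for all $d$, $n$, $m$, $\ov q$ and all nondecreasing $\ov p$.
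\item For $\pi=G=R$, the map \eqref{eq:res} is injective for all $d$, $n$, $m$ and all GM-perversities $\ov p$, $\ov q$.
\end{enumerate}
If $\ell\notin\ell^2R$, then (3) fails with $n=4$ and $m=2\ell^2(\ell+1)+2$.
\end{theorem}

So Conjecture~A of \cite{CT} is false for $\Z$ and for $\Z/\ell^j$, $j\ge2$. A ring with no nontrivial idempotent satisfies it exactly when it contains a field. The counterexample comes from an additive operation that does not deloop. We denote by $\sigma$ the cohomology suspension.

\begin{lemma}\label{lem:primitive}
Suppose $\ell\notin\ell^2R$ and put $t=2\ell^2(\ell+1)$. There is a primitive class in $H^t(K(R,3);R)$ that is not in the image of $\sigma\colon H^{t+1}(K(R,4);R)\to H^t(K(R,3);R)$.
\end{lemma}

\begin{proof}
The element $1$ has order $\ell^2$ in $R/\ell^2R$, and $\Z/\ell^2$ is self-injective. So there is an additive map $\lambda\colon R\to\Z/\ell^2$ with $\lambda(1)=1$. Let $\rho\colon R\to\F$ be its reduction. Let $\widetilde\beta$ be the integral Bockstein, and read $P^1$ as $\sq^2$ if $\ell=2$. For $x\in H^3(-;R)$, the integral class $\widetilde\beta P^1\rho x$ is additive in $x$, has even degree $2\ell+2$ and is killed by $\ell$. So $(\widetilde\beta P^1\rho x)^{\ell^2}$ is additive too. Its image with coefficients in $R$ is our primitive class.

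Suppose that this class is a suspension. Pull back along $\Z\to R$, apply $\lambda$ to the coefficients and reduce modulo $\ell$. We obtain $z\in H^{t+1}(K(\Z,4);\F)$ with
\[
\beta z=0\quad\text{and}\quad\sigma z=(\beta P^1\iota_3)^{\ell^2}.
\]
The algebra $H^*(K(\Z,n);\F)$ is described as in Section~\ref{sec:weight}, using the words that do not end in the letter $1$ \cite{Se,Car}. Set $z_0=\beta P^1\iota_4$ and $z_{j+1}=\St^{(\ell-1)(|z_j|-1)}z_j$. Then $\sigma z_2=\sigma z$. By the proof of Lemma~\ref{lem:count}, the words of $\cW_4$ that give classes of odd degree lie in $\cW_3$. So $\sigma$ is injective on indecomposables of odd degree, and $z-z_2$ is decomposable. Hence $\beta z_2$ is the Bockstein of a decomposable class.

If $\ell$ is odd, $\beta z_2$ is one of the free generators, which is a contradiction. If $\ell=2$, then $\beta z_2=z_1^2$, where $z_1=\sq^6\sq^3\iota_4$ is a generator. Now $\sq^1$ sends each generator to zero, to a square, or to a generator whose word begins with an odd letter. So $z_1^2$ does not occur in $\sq^1$ of a decomposable class, and we have a contradiction again.
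\end{proof}

For $R=\Z$ and $\ell=2$, the primitive class is the operation $x\mapsto x^8$ on $H^3(-;\Z)$.

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Assume (1). If $\ell=\ell^2a$, then $\ell a$ is an idempotent, which splits $R$ as $R/\ell R\times R[1/\ell]$. For a given $m\ge1$, we thus have
\[
R\cong R[1/m!]\times\prod_{\ell\le m}R/\ell R .
\]
The map \eqref{eq:res} is additive in $G$. So (2) follows from Propositions~\ref{prop:modl} and~\ref{prop:large}. Clearly (2) implies (3).

Suppose now $\ell\notin\ell^2R$, and let $t$ be as in Lemma~\ref{lem:primitive}. Take $n=4$, $d=t+3$ and the GM-perversities
\[
\ov p(c)=\max(0,c-t),\qquad\ov q(c)=\max(0,\min(c-2,t-1)).
\]
Then $r_0=r_1=r_2=r_3=1$, the other $r_s$ vanish, and $q_0=q_1=q_2=t-1$. Let $B=B(R,4,\ov p)$ and $D(I)=N^*(B(I,-))$. The simplicial space $I\mapsto B(I,-)$ is the bar construction of $K(R,3)$.

In $N_{\ov q}(B)$, the truncations of index $s\ge3$ apply to complexes concentrated in degree $0$, and have no effect. Those of index $1$ and $2$ do not change cohomology in degrees $\le t-1$. Hence $N_{\ov q}(B)\to\Tot\tau_{\le t-1}D$ is a quasi-isomorphism. Put $Q=D/\tau_{\le t-1}D$. By Proposition~\ref{prop:model}, we get an exact sequence
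\[
H^{t+1}(K(R,4);R)\to H^{t+1}(\Tot Q)\to\cH^{t+2}_{\ov q}(K(R,4,\ov p);R)\xrightarrow{\ \res\ }H^{t+2}(K(R,4);R).
\]
The cohomology of $Q(I)$ lies in degrees $\ge t$, and it vanishes when $I$ is a point. So $H^{t+1}(\Tot Q)$ is the group of normalized $1$-cocycles of the cosimplicial group $H^t(D)$, that is, the group of primitive classes in $H^t(K(R,3);R)$. The first map is the edge map of the bar spectral sequence, which is the suspension $\sigma$. By Lemma~\ref{lem:primitive}, it is not onto. Hence $\res$ is not injective in degree $t+2$.
\end{proof}

\end{document}
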